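\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lms}{Theorem A}
\newcommand{\E}{\mathbb E}

\title{A greedy proof that regular graphs can be\\ almost covered by disjoint subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verstra\"ete conjectured that, for every graph $F$, almost all vertices of a regular graph of large degree can be covered by vertex-disjoint subdivisions of $F$. Letzter, Methuku and Sudakov proved this when the degree is at least polylogarithmic, and Montgomery, Petrova, Ranganathan and Tan proved it in full. We give a short self-contained proof of both results. We colour the vertices at random and remove subdivisions greedily between each pair of colour classes in turn. The analysis consists of a double count and a variance estimate. Combined with standard results, the argument also shows that degree linear in $|F|+e(F)$ suffices, answering a question of Montgomery, Petrova, Ranganathan and Tan.
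\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. Throughout, $F$ is any graph with at least one vertex; it may have isolated vertices. An \emph{$F$-subdivision} is obtained by replacing the edges of $F$ with internally disjoint paths, and the original vertices are its \emph{branch vertices}. A \emph{$TF$-packing} in $G$ is a collection of vertex-disjoint $F$-subdivisions in $G$.

Verstra\"ete \cite{V} observed that greedily removing $F$-subdivisions from a regular graph of large degree covers at least about half of its vertices. He conjectured that for every $\eta>0$ there is $d_0(F,\eta)$ such that every $n$-vertex $d$-regular graph with $d\ge d_0$ has a $TF$-packing covering all but at most $\eta n$ vertices. For trees this follows from work of Kelmans, Mubayi and Sudakov \cite{KMS}. Alon \cite{A} proved it for cycles, and K\"uhn and Osthus \cite{KO} proved it for $d=\Omega(n)$. The following is the main theorem of \cite{LMS}.

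\begin{lms}[Letzter, Methuku and Sudakov]
For any graph $F$ and large enough $n$, every $d$-regular graph of order $n$ with $d\ge(\log n)^{130}$ contains a $TF$-packing that covers all but at most $n/(\log\log n)^{1/30}$ vertices.
\end{lms}

Its proof covers most of the graph with nearly regular sublinear expanders and builds a nearly Hamilton path in each of them.

Montgomery, Petrova, Ranganathan and Tan \cite{MPRT} then proved the whole conjecture, with $d_0$ polynomial in $1/\eta$ and $|F|+e(F)$. Theirs is the simplest previous proof that we know. They set aside a reservoir, and cover most other vertices with long paths by gluing matchings given by Vizing's theorem. They then apply Mader's theorem on subdivisions to an auxiliary graph on a smaller reservoir, whose edges represent unused paths. The three vertex partitions involved come from Chernoff's bound and the Lov\'asz local lemma, and isolated vertices of $F$ need a separate argument.

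\paragraph{What is new.}
We give a simpler proof, which yields the following explicit statement.

\begin{theorem}\label{main}
Let $m$ be a positive integer and let $D=2^{e(F)}|F|$. If $d\ge\max\{Dm^4,m^6\}$, then every $d$-regular graph of order $n$ has a $TF$-packing that covers all but at most $4n/m$ vertices.
\end{theorem}

Taking $m=\lceil4/\eta\rceil$ gives Verstra\"ete's conjecture. To obtain Theorem~A, take $m=\lfloor(\log n)^{21}\rfloor$. For large $n$ we then have $Dm^4\le m^6\le(\log n)^{130}\le d$, and the number of uncovered vertices is at most
\[
\frac{5n}{(\log n)^{21}}\le\frac{n}{(\log\log n)^{1/30}}.
\]

The proof shows that Verstra\"ete's greedy procedure already works if it is run in a suitable order. It uses no expanders, reservoirs, path covers, matching theorems, Chernoff bounds or local lemma. Sections~\ref{sec:one} and~\ref{sec:greedy} contain the entire proof, including the form of Mader's theorem that we need.

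Section~\ref{sec:more} gives further consequences of the argument. In particular, it shows that one can take $d_0=O(\eta^{-4}(|F|+e(F)))$. Whether $d_0$ can be linear in $|F|+e(F)$ was asked in \cite[Section~1.2]{MPRT}.

\paragraph{Sources of the ideas.}
Lemma~\ref{mader}(a) is Mader's contraction argument \cite{M67}, as presented in \cite[Section~3.5]{Di}, with attention paid to where the branch vertices lie. Our greedy order is modelled on the \textsc{Ranking} algorithm of Karp, Vazirani and Vazirani \cite{KVV} for online matching. Karande, Mehta and Tripathi \cite{KMT} showed that, with random arrivals, this algorithm finds an almost perfect matching in any bipartite graph with many disjoint perfect matchings.

\section{Finding one subdivision}\label{sec:one}

\begin{lemma}\label{mader}
Let $D=2^{e(F)}|F|$, and let $J$ be a bipartite graph with classes $A,B$ and with $e(J)\ge D|J|>0$. Then $J$ contains
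\begin{itemize}
\item[\rm(a)] an $F$-subdivision with all its branch vertices in $A$;
\item[\rm(b)] an $F$-subdivision with at least half of its vertices in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $e(F)$. If $e(F)=0$, we only need $|A|\ge|F|$, which follows from $|A||J|\ge e(J)\ge|F||J|$.

Now let $xy$ be an edge of $F$. Passing to a densest component, we may assume that $J$ is connected. For a non-empty connected set $S\subseteq V(J)$, let $J/S$ be the simple graph obtained by contracting $S$ to one vertex. Choose such a set $S$ maximal subject to $e(J/S)\ge D|J/S|$. Single vertices satisfy this inequality and $V(J)$ does not. Hence $S$ exists, and the set $N$ of its neighbours outside $S$ is non-empty.

Adding a vertex $v\in N$ to $S$ costs $J/S$ one vertex and $1+\deg_{J[N]}(v)$ edges. By maximality, $\deg_{J[N]}(v)\ge D$ for all $v\in N$, so $e(J[N])\ge(D/2)|N|$. By induction, $J[N]$ contains a subdivision of $F-xy$ with all its branch vertices in $A$. Join the branch vertices representing $x$ and $y$ by a path through $S$.

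(b) In the subdivision given by (a), each path replacing an edge has both ends in $A$, so its interior has one more vertex in $B$ than in $A$. Thus the number of vertices of the subdivision in $A$, minus the number in $B$, is $|F|-e(F)$. Applying (a) with the classes exchanged gives a subdivision for which this difference is $e(F)-|F|$. One of the two differences is non-negative.
\end{proof}

\section{The greedy packing}\label{sec:greedy}

Theorem~\ref{main} follows from Lemma~\ref{mader}(b) and the next proposition, with the $F$-subdivisions in $G$ as tiles. We write $e(A,B)$ for the number of edges of $G$ between $A$ and $B$.

\begin{proposition}\label{greedy}
Let $G$ be a $d$-regular graph of order $n$, with a family of non-empty subgraphs called \emph{tiles}. Suppose that $D\ge0$ has the following property.
\begin{itemize}
\item[$(*)$] If $A,B\subseteq V(G)$ are disjoint and $e(A,B)>D(|A|+|B|)$, then some tile has all its vertices in $A\cup B$ and at least half of them in $A$.
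\end{itemize}
If $m$ is a positive integer and $d\ge\max\{Dm^4,m^6\}$, then there are vertex-disjoint tiles covering all but at most $4n/m$ vertices.
\end{proposition}

\begin{proof}
Put $k=m^2$, so that $d\ge Dk^2$ and $d\ge k^3$. Give each vertex $v$ an independent, uniformly random colour $c(v)\in\{0,\dots,k-1\}$.

There is one round for each pair of colours $i<j$, and the rounds are run in lexicographic order. During round $\{i,j\}$, let $A$ and $B$ denote the sets of currently uncovered vertices of colours $i$ and $j$ respectively. As long as $e(A,B)>D(|A|+|B|)$, add a tile given by $(*)$ to the packing. Let $U$ be the set of vertices left uncovered after all rounds.

If $v$ is covered in round $\{c(v),\ell\}$, define its \emph{partner colour} to be $p(v)=\ell$. For $v\in U$, put $p(v)=k$. We will see that $p$ is on average at least $c$ on each tile, while over the whole graph it is on average barely larger than $c$. This leaves little room for vertices with $p(v)=k$.

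\medskip\noindent\emph{Step 1: summing over tiles.}
A tile chosen in round $\{i,j\}$, where $i<j$, has $a$ vertices of colour $i$ and $b$ of colour $j$ for some $a\ge b$. The sum of $p(v)-c(v)$ over this tile is $(a-b)(j-i)\ge0$. Therefore
\begin{equation}\label{tiles}
\sum_{u\in U}\bigl(k-c(u)\bigr)\le\sum_{v\in V(G)}\bigl(p(v)-c(v)\bigr).
\end{equation}

\noindent\emph{Step 2: a double count.}
Say that $v$ \emph{skips} a neighbour $w$ if $c(w)<p(v)$, and let $s(v)$ be the number of neighbours that $v$ skips. The rounds involving any fixed colour occur in increasing order of the other colour. So if $v$ skips $w$ and $c(v)\ne c(w)$, then $v$ is still uncovered at the end of round $\{c(v),c(w)\}$.

Consequently, an edge between colours $i<j$ whose ends skip each other still joins $A$ to $B$ at the end of round $\{i,j\}$. By the stopping rule there are at most $D(n_i+n_j)$ such edges, where $n_i$ is the number of vertices of colour $i$. Summing over all pairs gives at most $Dkn$ edges. Every other edge is monochromatic or is skipped in at most one direction. Writing $M$ for the number of monochromatic edges, we get
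\begin{equation}\label{skips}
\sum_v s(v)\le e(G)+M+Dkn.
\end{equation}

\noindent\emph{Step 3: taking expectations.}
Let $Y_{v,j}$ be the number of neighbours of $v$ with colour less than $j$, and put
\[
X_v=\max_{0\le j\le k}|Y_{v,j}-jd/k|.
\]
Each $Y_{v,j}$ is binomial with mean $jd/k$ and variance at most $d/4$, and $Y_{v,0}=0$. Hence $\E X_v^2\le\sum_{j=1}^k\operatorname{Var}Y_{v,j}\le kd/4$. As $d\ge k^3$, it follows that
\begin{equation}\label{dev}
\E X_v\le\frac d{2k}.
\end{equation}
For every colouring we have $s(v)=Y_{v,p(v)}\ge p(v)d/k-X_v$. Sum this over $v$ and apply \eqref{skips} and \eqref{dev}. Since $e(G)=dn/2$, $\E M=dn/(2k)$ and $Dk\le d/k$, we obtain
\begin{equation}\label{mean}
\frac dk\,\E\sum_v p(v)\le\frac{dn}2+\frac{dn}{2k}+\frac{dn}k+\frac{dn}{2k}.
\end{equation}
Thus $\E\sum_vp(v)\le(k/2+2)n$. Since $\E\sum_vc(v)=(k-1)n/2$, inequality \eqref{tiles} gives
\begin{equation}\label{last}
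\E\sum_{u\in U}\bigl(k-c(u)\bigr)\le\frac{5n}2.
\end{equation}
The expected number of vertices with one of the $m$ largest colours is $mn/k=n/m$. Every other vertex of $U$ contributes more than $m$ to the sum in \eqref{last}, all of whose terms are positive. Hence
\[
\E|U|\le\frac nm+\frac{5n}{2m}\le\frac{4n}m,
\]
and some colouring gives the required packing.
\end{proof}

This completes the proof of Theorem~\ref{main}, and so of Theorem~A and Verstra\"ete's conjecture.

\section{Further consequences}\label{sec:more}

Nothing in this section is needed for the results above.

\subsection*{Linear dependence on $F$}

\begin{theorem}\label{linear}
The conclusion of Theorem~\ref{main} holds whenever $d\ge20(|F|+e(F))m^4$. In particular, one can take $d_0(F,\eta)=20(|F|+e(F))\lceil4/\eta\rceil^4$.
\end{theorem}

We use three published results.
\begin{itemize}
\item Every graph of average degree at least $4t$ has a $t$-connected subgraph (Mader \cite{M72}).
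\item For any distinct vertices $a_1,b_1,\dots,a_r,b_r$ of a $10r$-connected graph, there are $r$ vertex-disjoint paths, the $i$th joining $a_i$ to $b_i$ (Thomas and Wollan \cite{TW}).
\item If $\Phi_d$ is the empirical distribution function of $d$ independent samples with distribution function $\Phi$, then $\mathbb P(\sup|\Phi_d-\Phi|>x)\le2\exp(-2dx^2)$ for all $x>0$ (the Dvoretzky--Kiefer--Wolfowitz inequality, with Massart's constant \cite{Ma}).
\end{itemize}

\begin{proof}
Put $t=10(|F|+e(F))$ and $D=2t$. We first show that Lemma~\ref{mader} holds with this value of $D$.

The graph $J$ has a $t$-connected subgraph $J'$. This has minimum degree at least $t$, and so has at least $t$ vertices in $A$. Choose a set $Z$ of $|F|$ of these as branch vertices. For each edge of $F$, choose a neighbour in $J'$ of each of its two branch vertices, keeping all $2e(F)\le t$ chosen neighbours distinct. They lie in $B$, and hence outside $Z$. Since $J'-Z$ is $10e(F)$-connected, the chosen pairs can be joined by disjoint paths in $J'-Z$. This proves (a), and (b) follows as before.

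The proof of Proposition~\ref{greedy} uses $d\ge m^6$ only to obtain \eqref{dev}. The Dvoretzky--Kiefer--Wolfowitz inequality, applied to the colours of the neighbours of $v$, gives
\[
\E X_v^2\le\int_0^\infty4x\exp(-2x^2/d)\,dx=d.
\]
Since $d\ge Dk^2\ge4k^2$, we get $\E X_v\le\sqrt d\le d/(2k)$. So \eqref{dev} still holds, and the rest of the proof is unchanged.
\end{proof}

\subsection*{Nearly regular graphs}

Proposition~\ref{greedy} and Theorem~\ref{main} remain true if $G$ has maximum degree at most $d$ and average degree at least $(1-1/m^2)d$. To see this, define $X_v$ with $\deg v$ in place of $d$. Then \eqref{dev} still holds and $\E M\le dn/(2k)$. Since $p(v)\le k$, we have
\[
p(v)d/k\le s(v)+X_v+(d-\deg v).
\]
Also $e(G)+\sum_v(d-\deg v)=dn-e(G)\le dn/2+dn/(2k)$. So the right side of \eqref{mean} increases by at most $dn/(2k)$, the bound in \eqref{last} becomes $3n$, and again $\E|U|\le4n/m$.

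Taking $m=\lfloor(\log n)^2\rfloor$ recovers the extension of Theorem~A to average degree at least $(1-(\log n)^{-5})d$ that is noted in \cite{LMS}.

\subsection*{Packing a fixed bipartite graph}

Let the tiles be the copies of a fixed bipartite graph $H$ with $h$ vertices.

If $H$ is a tree, then $(*)$ holds with $D=h$. Indeed, the bipartite graph between $A$ and $B$ has a subgraph of minimum degree at least $h$, in which $H$ embeds greedily with its larger class in $A$. So regular graphs of large degree have almost perfect $H$-packings, as first shown in \cite{KMS}.

For general $H$, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives a constant $C_h$ such that every graph with $r$ vertices and more than $C_hr^{2-1/h}$ edges contains $K_{h,h}$. We can place $H$ in $K_{h,h}$ either way round, so $(*)$ holds with $D=C_hn^{1-1/h}$. Hence $d$-regular graphs have $H$-packings covering $(1-o(1))n$ vertices whenever $d/n^{1-1/h}\to\infty$. K\"uhn and Osthus \cite{KO} proved this for $d=\Omega(n)$ using the regularity lemma, and Csaba \cite{C} extended their result to slightly sublinear $d$.

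\end{document}
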